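\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of Brooks' theorem for signed graphs with $\Delta=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular $r$-coloring of a signed graph places its vertices on a circle of circumference $r$ so that the ends of a negative edge are at distance at least $1$ and the ends of a positive edge are at distance at most $\frac r2-1$. Naserasr and Zhou proved that every connected signed simple graph of maximum degree at most $3$, other than $(K_4,-)$, has such a coloring with $r=\frac{10}{3}$. They deduced this from a stronger theorem: with two exceptions, a $\frac{10}{3}$-critical signed graph with $n$ vertices and $m$ edges satisfies $m\ge\frac{3n+1}{2}$.

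We give a short, self-contained proof of both theorems, with no reducible configurations, list coloring or discharging. Adapting the lattice method of Alon, Buci\'c and Davies, we show that the circular chromatic number of a critical signed graph is at most $\frac{2m}{n-1}$. A divisibility argument does the rest. The same proof gives $m\ge\frac{5n-4}{3}$ for all $\frac{10}{3}$-critical signed graphs. For every odd $\Delta\ge3$, it also gives the bound $\Delta+\frac13$ for connected signed simple graphs of maximum degree at most $\Delta$ whose underlying graph is not $K_{\Delta+1}$.
\end{abstract}

\section{Introduction}

A \emph{signed graph} $\widehat G=(G,\sigma)$ consists of a graph $G$ and a sign $\sigma(e)\in\{+,-\}$ for each edge $e$. Our graphs are finite and loopless, and they may have parallel edges unless they are called simple. The notation $(G,-)$ means that every edge is negative. The \emph{digon} $\widetilde K_2$ has two vertices, joined by one edge of each sign. A cycle is \emph{negative} if it has an odd number of negative edges, and \emph{positive} otherwise. To \emph{switch} a vertex is to change the signs of all the edges at it. We call two signed graphs \emph{isomorphic} if they differ only by switchings and a relabeling of the vertices.

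The following notion is due to Naserasr, Wang and Zhu \cite{NWZ21}. We use the sign convention of \cite{NZ25}.

\begin{definition}
For a real number $r\ge2$, a \emph{circular $r$-coloring} of $\widehat G$ is a map from $V(G)$ to the circle $\R/r\Z$ under which the ends of every negative edge are at distance at least $1$, and the ends of every positive edge are at distance at most $\frac r2-1$. The \emph{circular chromatic number} $\chi_c(\widehat G)$ is the infimum of the values of $r$ for which such a map exists.
\end{definition}

Switching does not affect $\chi_c$, because a switched vertex can be moved to the opposite point of the circle. When $r=\frac pq$ with $p$ even, multiplying all colors by $q$ and rounding down gives colors in $\Z/p\Z$ that are at distance at least $q$ on negative edges and at most $\frac p2-q$ on positive edges. So the definition agrees with the discrete one used in \cite{NZ25}.

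\subsection{Brooks type theorems}

Let $\widehat G$ be a connected signed simple graph of maximum degree at most $\Delta$ that is not isomorphic to $(K_{\Delta+1},-)$. For even $\Delta\ge4$, a theorem of M\'a\v cajov\'a, Raspaud and \v Skoviera \cite{MRS16} gives $\chi_c(\widehat G)\le\Delta$. Naserasr and Zhou asked for the best bound when $\Delta$ is odd, and they determined it for $\Delta=3$.

\begin{theorem}[\cite{NZ25}]\label{thm:brooks}
Every connected signed simple graph of maximum degree at most $3$ that is not isomorphic to $(K_4,-)$ has circular chromatic number at most $\frac{10}{3}$.
\end{theorem}

The purpose of this work is to give a short proof of this theorem and of the density theorem behind it. With no extra effort, the proof also gives a bound for every odd degree.

\begin{theorem}\label{thm:odd}
Let $\Delta\ge3$ be odd. If $G$ is a connected simple graph of maximum degree at most $\Delta$ and $G\ne K_{\Delta+1}$, then $\chi_c(G,\sigma)\le\Delta+\frac13$ for every $\sigma$.
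\end{theorem}

\subsection{Critical signed graphs}

\begin{definition}
A signed graph is \emph{$r$-critical} if it has no circular $r$-coloring, while all its proper subgraphs have one.
\end{definition}

A signed graph with no circular $r$-coloring contains an $r$-critical subgraph. An $r$-critical signed graph is connected, has at least two vertices, and has no two parallel edges of equal sign. Naserasr and Zhou obtained Theorem~\ref{thm:brooks} from the following result.

\begin{theorem}[\cite{NZ25}]\label{thm:density}
Apart from $\widetilde K_2$ and $(K_4,-)$, up to isomorphism, every $\frac{10}{3}$-critical signed graph with $n$ vertices has at least $\frac{3n+1}{2}$ edges.
\end{theorem}

Their proof combines the potential method of Kostochka and Yancey \cite{KY14} with list coloring lemmas, an analysis of local configurations, and discharging. We replace all of this by one inequality, valid for every $r\ge 2$.

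\begin{theorem}\label{thm:key}
If $\widehat G$ is an $r$-critical signed graph with $n$ vertices and $m$ edges, then
\[
\chi_c(\widehat G)\le\frac{2m}{n-1}.
\]
\end{theorem}

For $r=\frac{10}{3}$ this gives $3m>5(n-1)$, which already implies Theorem~\ref{thm:density} when $n\ge11$. To cover all $n$ at once, we use the fact that $\chi_c$ is a fraction with numerator at most $2n$.

The main tool, choosing a shortest vector in a lattice coset for a suitably weighted norm, is not new. It is the method of Alon, Buci\'c and Davies \cite{ABD26}, which Jafari \cite{J26} applied to orientations and circular flows. Naserasr \cite{N26} presented it in terms of random spanning trees and used plane duality to bound the circular chromatic number of signed planar graphs. Our Lemmas~\ref{lem:short} and~\ref{lem:weights} are the counterpart for tensions of the small-correction theorem for flows in \cite{N26}, and they need no planarity. What we add is the application to critical signed graphs in Section~\ref{sec:structure} and the count in Section~\ref{sec:count}. The only external theorem used in the proofs is Kirchhoff's matrix-tree theorem.

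\section{Circular coloring and tensions}

We first rescale the circle to have length $1$. Write $\|x\|$ for the distance from $x\in\R$ to the nearest integer. Orient the edges arbitrarily. The \emph{tension} of a function $f:V(G)\to\R$ is given by $df(e)=f(v)-f(u)$, where $e$ is directed from $u$ to $v$. Put $s(e)=0$ if $e$ is positive and $s(e)=\frac12$ if $e$ is negative. Then $rf$, read modulo $r$, is a circular $r$-coloring exactly when
\begin{equation}\label{eq:coloring}
\|df(e)+s(e)\|\le\frac12-\frac1r\qquad\text{for every edge }e.
\end{equation}
For a signed graph with at least one edge, let
\[
\mu=\min_f\,\max_e\,\|df(e)+s(e)\|.
\]
The minimum exists by continuity and periodicity, and a generic $f$ shows that $\mu<\frac12$. By \eqref{eq:coloring}, a circular $r$-coloring exists if and only if $r\ge\chi_c(\widehat G)$, and
\begin{equation}\label{eq:mu}
\chi_c(\widehat G)=\frac{2}{1-2\mu}.
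\end{equation}

The next lemma is the usual tight cycle argument; see \cite{NWZ21}.

\begin{lemma}\label{lem:tight}
If $\widehat G$ has $n$ vertices and $\chi_c(\widehat G)>2$, then $\chi_c(\widehat G)=\frac{2\ell}{j}$ for some positive integers $\ell$ and $j$ with $2\le\ell\le n$.
\end{lemma}

\begin{proof}
Here $\mu>0$. Call an edge \emph{tight} if $\|df(e)+s(e)\|=\mu$, and choose $f$ attaining $\mu$ with as few tight edges as possible. Reversing an edge negates $df(e)+s(e)$ modulo $1$, so we may assume that $df(e)+s(e)\equiv\mu\pmod 1$ on every tight edge. If some vertex were the head of a tight edge and the tail of none, then lowering its value slightly would reduce the number of tight edges. Hence the tight edges contain a directed cycle, of some length $\ell$ with $2\le\ell\le n$. The sum of $df$ along this cycle is $0$, so $2\ell\mu$ is an integer. By \eqref{eq:mu}, we may take $j=\ell(1-2\mu)$.
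\end{proof}

\subsection{Tensions in a weighted graph}

In this subsection $H$ is a connected graph with $k+1\ge2$ vertices and with an arbitrarily oriented edge set $E$. We normalize functions on $V(H)$ to vanish at one fixed vertex, and so regard them as vectors in $\R^k$. Define $b_e\in\R^k$ by $df(e)=b_e\tr f$. Given positive weights $(c_e)_{e\in E}$, put
\[
\langle y,z\rangle=\sum_{e\in E}c_e\,y(e)z(e)\quad\text{for }y,z\in\R^E,
\qquad\text{and}\qquad
L=\sum_{e\in E}c_e\,b_eb_e\tr .
\]
Then $\langle df,df'\rangle=f\tr Lf'$. As $H$ is connected, $L$ is positive definite, and we may define
\[
\lambda(e)=c_e\,b_e\tr L^{-1}b_e .
\]
The matrix-tree theorem \cite{K47} states that $\det L=\sum_T\prod_{e\in T}c_e$, where $T$ runs over the spanning trees of $H$.

\begin{lemma}\label{lem:short}
For all positive weights and every $g\in\R^E$, there is a function $f$ such that
\[
\|df(e)+g(e)\|\le\frac{1-\lambda(e)}{2}\qquad\text{for every }e\in E.
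\]
\end{lemma}

\begin{proof}
Let $U$ be the linear space of all tensions, and let $S=g+U+\Z^E$. The function $f\mapsto\sum_e c_e\|df(e)+g(e)\|^2$ is continuous and periodic, so it has a minimum. Hence there is a vector $\theta\in S$ with $\langle\theta,\theta\rangle$ least. Since $\theta+U\subseteq S$, this vector is orthogonal to $U$. It suffices to show that $2|\theta(a)|\le1-\lambda(a)$ for each edge $a$.

Let $\mathbf 1_a$ be the indicator vector of $a$, and put $f_a=c_aL^{-1}b_a$ and $q=\mathbf 1_a-df_a$. Then $q(a)=1-\lambda(a)$. Moreover, $q$ is orthogonal to $U$, because for every $f$ we have
\[
\langle df,df_a\rangle=f\tr Lf_a=c_a\,df(a)=\langle df,\mathbf 1_a\rangle .
\]
Both $\theta+q$ and $\theta-q$ lie in $S$, so the choice of $\theta$ gives $2|\langle\theta,q\rangle|\le\langle q,q\rangle$. As $\theta$ and $q$ are orthogonal to $df_a$, this says that $2|\langle\theta,\mathbf 1_a\rangle|\le\langle q,\mathbf 1_a\rangle$, that is, $2c_a|\theta(a)|\le c_a(1-\lambda(a))$.
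\end{proof}

Next we choose weights that make $\lambda$ constant. Minimizing a determinant for this purpose is a standard device; see \cite{B98,F02} for vector configurations and \cite{ALMP24} for graphs. For $F\subseteq E$, let $\rk F$ be the largest number of edges in a forest contained in $F$.

\begin{lemma}\label{lem:weights}
Let $\alpha=k/|E|$, and suppose that $\rk F>\alpha|F|$ for every nonempty proper subset $F$ of $E$. Then there are positive weights for which $\lambda(e)=\alpha$ for every $e\in E$.
\end{lemma}

\begin{proof}
For $x\in\R^E$, take $c_e=\exp(x_e)$ and set
\[
\Phi(x)=\log\det L-\alpha\sum_{e\in E}x_e .
\]
Jacobi's formula for the derivative of a determinant gives $\partial\Phi/\partial x_e=\lambda(e)-\alpha$. So it is enough to show that $\Phi$ has a minimum on $\R^E$. Since $k=\alpha|E|$, adding a constant to all coordinates of $x$ does not change $\Phi$. We may therefore restrict $\Phi$ to the closed set on which $\min_e x_e=0$.

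Given such an $x$, let $M=\max_e x_e$ and $F_t=\{e: x_e>t\}$. Build a spanning tree $T$ greedily, taking the edges in order of decreasing $x_e$. Then $|T\cap F_t|=\rk F_t$ for every $t$. For $0\le t<M$ the set $F_t$ is nonempty and proper, so $\rk F_t-\alpha|F_t|$ is a positive integer multiple of $1/|E|$. Keeping only the term of $T$ in the matrix-tree theorem, we get
\[
\Phi(x)\ge\sum_{e\in T}x_e-\alpha\sum_{e\in E}x_e
=\int_0^M\bigl(\rk F_t-\alpha|F_t|\bigr)\,dt\ge\frac{M}{|E|}.
\]
Thus $\Phi$ tends to infinity with $M$, and being continuous it has a minimum.
\end{proof}

\section{The structure of critical signed graphs}\label{sec:structure}

We now prove that an $r$-critical signed graph $\widehat G$ with $n$ vertices and $m$ edges satisfies $\chi_c(\widehat G)\le\frac{2m}{n-1}$. As in the potential method \cite{KY14}, we color dense pieces by criticality and shrink them. Here each piece is shrunk to a single vertex, whose color tells us how far to rotate the coloring of that piece.

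\begin{proof}[Proof of Theorem~\ref{thm:key}]
For a partition $\cP$ of $V(G)$ into at least two nonempty parts, let $m(\cP)$ be the number of edges joining different parts. It is positive because $G$ is connected. Choose $\cP$ so that
\[
\alpha=\frac{|\cP|-1}{m(\cP)}
\]
is as large as possible and, subject to this, so that $|\cP|$ is as small as possible. Comparison with the partition into singletons gives $\alpha\ge\frac{n-1}{m}$. Let $H$ be obtained from $G$ by deleting the edges inside the parts and shrinking each part to a vertex, keeping parallel edges.

We claim that $H$ satisfies the hypothesis of Lemma~\ref{lem:weights}. Let $F$ be a nonempty proper subset of $E(H)$. If $(V(H),F)$ is connected, then $\rk F=|\cP|-1=\alpha\,m(\cP)>\alpha|F|$. Otherwise, merge the parts lying in each component of $(V(H),F)$. This gives a partition $\cQ$ with $2\le|\cQ|=|\cP|-\rk F<|\cP|$ and $m(\cQ)\le m(\cP)-|F|$. By the choice of $\cP$,
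\[
|\cP|-1-\rk F=|\cQ|-1<\alpha\,m(\cQ)\le|\cP|-1-\alpha|F|,
\]
so again $\rk F>\alpha|F|$. This proves the claim.

Each part induces a proper subgraph of $\widehat G$. Hence there is a function $f_0:V(G)\to\R$ that satisfies the inequality in \eqref{eq:coloring} on all edges inside the parts. Apply Lemma~\ref{lem:short} to $H$, with the weights from Lemma~\ref{lem:weights} and with $g=df_0+s$. We obtain a function $f_1$ on $V(H)$, which we view as a function on $V(G)$ that is constant on each part. For $f=f_0+f_1$ we have
\[
\|df(e)+s(e)\|\le
\begin{cases}
\frac12-\frac1r&\text{if $e$ lies inside a part,}\\[2pt]
\frac{1-\alpha}{2}&\text{if $e$ joins different parts.}
\end{cases}
\]
Since $\widehat G$ has no circular $r$-coloring, $\mu>\frac12-\frac1r$. It follows that $\mu\le\frac{1-\alpha}{2}$, and \eqref{eq:mu} gives $\chi_c(\widehat G)\le\frac2\alpha\le\frac{2m}{n-1}$.
\end{proof}

\section{Counting}\label{sec:count}

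It remains to compare Theorem~\ref{thm:key} with Lemma~\ref{lem:tight}. For Theorems~\ref{thm:brooks} and~\ref{thm:density}, only the case $\Delta=3$ of the next lemma is needed.

\begin{lemma}\label{lem:count}
Let $\Delta\ge3$ be odd, and let $\widehat G$ be a $(\Delta+\frac13)$-critical signed simple graph with $n$ vertices and $m$ edges. If $2m\le\Delta n$, then $G=K_{\Delta+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tight} and Theorem~\ref{thm:key}, there are positive integers $\ell$ and $j$ with $2\le\ell\le n$ and
\begin{equation}\label{eq:chain}
\chi_c(\widehat G)=\frac{2\ell}{j}\le\frac{2m}{n-1}\le\frac{\Delta n}{n-1}\le\frac{\Delta\ell}{\ell-1}.
\end{equation}
Put $i=2\ell-\Delta j$, so that $\chi_c(\widehat G)=\Delta+\frac ij$. Comparing $\frac{2\ell}{j}$ with the last term of \eqref{eq:chain} gives $i\le2$, and if $i=2$, then equality holds throughout \eqref{eq:chain}. Also $j<3i$ because $\chi_c(\widehat G)>\Delta+\frac13$, and $i\equiv j\pmod2$ because $\Delta$ is odd. Thus $(i,j)$ is $(1,1)$, $(2,2)$ or $(2,4)$.

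In the last case, equality in \eqref{eq:chain} gives $n=\ell=2\Delta+1$ and $2m=\Delta n$, which is impossible as $\Delta n$ is odd. Hence $\chi_c(\widehat G)=\Delta+1$, and \eqref{eq:chain} gives $n\le\Delta+1$ and $2m\ge(\Delta+1)(n-1)$. Since $G$ is simple, $2m\le n(n-1)$. So $n=\Delta+1$ and $G$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\widehat G$ be $\frac{10}{3}$-critical with $n$ vertices and $m\le\frac{3n}{2}$ edges. If $G$ is not simple, then $\widehat G$ contains a digon. The digon has no circular $\frac{10}{3}$-coloring, so $\widehat G=\widetilde K_2$. If $G$ is simple, then $G=K_4$ by Lemma~\ref{lem:count}.

Suppose that this $K_4$ has a positive triangle. Switch so that the three edges of the triangle are positive. After switching the fourth vertex if necessary, at most one edge of $\widehat G$ is negative. Color the ends of that edge, if there is one, with $0$ and $1$, and color all other vertices with $\frac12$. This is a circular $3$-coloring, a contradiction. So all triangles are negative, and switching to make the three edges at one vertex negative turns $\widehat G$ into $(K_4,-)$.
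\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:brooks} and~\ref{thm:odd}]
Let $\Delta\ge3$ be odd, and let $\widehat G$ be a connected signed simple graph of maximum degree at most $\Delta$ with $\chi_c(\widehat G)>\Delta+\frac13$. It contains a $(\Delta+\frac13)$-critical subgraph, whose underlying graph is $K_{\Delta+1}$ by Lemma~\ref{lem:count}. This subgraph is $\Delta$-regular, so it is all of $\widehat G$. That proves Theorem~\ref{thm:odd}. When $\Delta=3$, Theorem~\ref{thm:density} shows further that $\widehat G$ is isomorphic to $(K_4,-)$, which proves Theorem~\ref{thm:brooks}.
\end{proof}

\section{Conclusion}

The inequality of Theorem~\ref{thm:key} holds with equality for $(K_n,-)$ and for negative cycles. For a cubic graph on ten vertices its right side is exactly $\frac{10}{3}$, the value attained by the signed Petersen graph in \cite{NZ25}.

Naserasr and Zhou asked for the best lower bound on the number of edges of a $\frac{10}{3}$-critical signed graph, and they constructed examples in which $m/n$ tends to $\frac{84}{47}$. Theorem~\ref{thm:key} gives $m\ge\frac{5n-4}{3}$ with no exceptions. This raises the leading coefficient from $\frac32$ to $\frac53$; we do not know its optimal value.

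The argument also recovers the bound $m\ge\frac{3n-1}{2}$ of Beaudou, Haxell, Nurse, Sen and Wang \cite{BHNSW} for $3$-critical signed graphs other than the digon. Indeed, if $2m\le3n-2$, then with $\ell$ and $j$ as in Lemma~\ref{lem:tight} we have $3+\frac1j\le\frac{2\ell}{j}\le3+\frac1{n-1}$. Hence $3(n-1)\le3j<2\ell\le2n$, which forces $n=2$.

For odd $\Delta\ge5$, we do not know whether the bound $\Delta+\frac13$ in Theorem~\ref{thm:odd} is attained, and that theorem does not treat the signatures of $K_{\Delta+1}$.

\end{document}
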